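\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NH}{\mathbb{A}}
\newcommand{\eNH}{\widehat{\mathbb{A}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\Wext}{W_{\mathrm{ext}}}
\newcommand{\Wgr}{W_{\mathrm{af}}^0}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Affine Stanley symmetric functions by interpolation]{Affine Stanley symmetric functions of orthogonal type by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

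\begin{abstract}
We give a short proof of Pon's theorem identifying the homology and cohomology of the affine Grassmannian of $\mathrm{Spin}(2n+1)$ with dual Hopf algebras of symmetric functions, in which the cohomology Schubert classes are affine Stanley symmetric functions. The proof rests on one identity in the affine nilHecke algebra. An explicit polynomial in one variable has $2n$ translations among its values, and it becomes the generating function of the Pieri factors when the equivariant parameters vanish. The formula for the special Schubert classes, their relations and their coproducts follow together. The same identity gives Pon's Pieri rules in types $B$ and $D$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stanley symmetric functions and the nilCoxeter algebra}
The symmetric functions that Stanley attached to permutations \cite{Sta} count factorizations into decreasing words. Fomin and Stanley \cite{FS} recognized them as the coefficients of a product $H(y_1)H(y_2)\cdots$ of commuting elements of the nilCoxeter algebra. Analogues for the other finite classical groups are due to Billey and Haiman \cite{BH}, Fomin and Kirillov \cite{FK}, and T.~K.~Lam \cite{TKL}.

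\subsection{The affine case}
Thomas Lam \cite{Lam} used Peterson's model \cite{Pet} for the homology of the affine Grassmannian to prove that, in type $A$, affine Stanley symmetric functions represent the cohomology Schubert classes. Lam, Schilling and Shimozono \cite{LSS} treated type $C$, and Pon \cite{Pon} adapted their method to type $B$.

Pon's proof has four parts. Certain weighted sums of \emph{Pieri factors} are shown to lie in the affine Fomin--Stanley subalgebra, by classifying the Bruhat covers among Pieri factors and summing their coroots. A second case analysis gives the relations among these sums, and a third gives their coproducts. Bijectivity then comes from a triangularity argument based on the segment factorization of Billey and Mitchell \cite{BM}. The first and third parts are long, and their details are left to \cite{LSS} and the thesis \cite{Pon10}.

Equivariant symmetric function models have recently been built by Ikeda, Iwao and Shimozono \cite{IIS} in type $C$, and by Brahma, Ikeda and Shimozono \cite{BIS} in types $B$ and $D$. Appendix~B of \cite{BIS} extends Pon's model to equivariant homology. In these papers the homology representatives are defined by applying divided difference operators to $1$. Pon's theorem also asserts that the dual basis is given by counting factorizations into Pieri factors, and that assertion accounts for the cover classification.

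\subsection{Current results}
We replace the three case analyses by one identity (Proposition~\ref{prop:interp}). It says that an explicit polynomial $T(z)$ of degree less than $2n$ satisfies
\[
T(\pm x_k)=t_{\pm\e_k}\qquad(1\le k\le n),
\]
where the $x_k$ are the equivariant parameters and the $t_{\pm\e_k}$ are translations. A translation commutes with the $x_k$, is grouplike, and is inverse to the opposite translation. By interpolation, $T(z)$ inherits these properties modulo $\prod_k(z^2-x_k^2)$. Setting the $x_k$ to zero gives membership in the Fomin--Stanley subalgebra, the coproducts and the relations. Pon's weights are read off from the formula for $T(z)$, and the segment factorization is replaced by a commutation argument (Lemma~\ref{lem:gen}).

We use no result of \cite{Pon}. Apart from standard facts on Coxeter groups, nilHecke algebras and Schur $Q$-functions, the proof of the main theorem needs only Peterson's isomorphism (Theorem~\ref{thm:Pet}) and Bott's formula \eqref{eq:Bott}. Both hold in every Lie type.

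\subsection{Sources of the method}
Several ingredients are borrowed. Lemma~\ref{lem:transl} is a case of the localization formula of Andersen--Jantzen--Soergel and Billey \cite{AJS,Bil}. The Yang--Baxter calculus in the nilCoxeter algebra, and the products $M_j$ below with the parameters set to zero, come from \cite{FS,FK,TKL}. The polynomial $T(z)$ is modelled on Sklyanin's double-row transfer matrix \cite{Skl}; for transfer matrices in type $A$ Schubert calculus see \cite{GK}. The correspondence between $t_{\e_k}$ and $\sum_rQ_rx_k^r$ is the basis of \cite{IIS,BIS}, and He and Lam \cite{HL} studied affine Schubert classes through their values at an orbit of translations. Lemma~\ref{lem:gen} is an algebraic form of Bott's use of a quadric as a generating variety \cite{Bott58}. The final duality step is that of \cite{Lam,LSS,Pon}. We have not found formula \eqref{eq:T}, or its application to Pieri factors, in the literature.

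\section{Main Results}

All definitions and theorems in this section are Pon's \cite[\S2]{Pon}, except for the closed formula \eqref{eq:eps}.

\subsection{Definitions common to both types}
Let $\Gr_B$ and $\Gr_D$ be the affine Grassmannians of $\mathrm{Spin}(2n+1,\mathbb C)$ for $n\ge2$ and of $\mathrm{Spin}(2n,\mathbb C)$ for $n\ge4$. The affine Weyl group $\Waf=\langle s_0,\dots,s_n\rangle$ contains the finite Weyl group $W=\langle s_1,\dots,s_n\rangle$. The set $\Wgr$ of \emph{Grassmannian} elements consists of the shortest elements of the cosets $wW$. Integral homology and cohomology are dual graded Hopf algebras, with dual Schubert bases $\xi_w$ and $\xi^w$ indexed by $\Wgr$. We use complex degrees, and $\chi(P)$ is $1$ or $0$ according as $P$ is true or false.

In the affine Dynkin diagram, merge the nodes $0$ and $1$ into a node called $1$. In type $D$, also merge $n-1$ and $n$ into a node called $n-1$. The result is a path. For $w\in\Waf$, let $\supp(w)$ be the set of nodes of this path that are met by a reduced word for $w$. Let $cc(w)$ be the number of connected components of the complement of $\supp(w)$.

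\subsection{Type $B$ main results}
\begin{definition}
The set $\Z$ of \emph{Pieri factors} is the Bruhat order ideal generated by
\[
s_0s_2\cdots s_n\cdots s_2s_0,\qquad s_1s_2\cdots s_n\cdots s_2s_1,
\]
and the $2n-2$ cyclic rotations of $s_2\cdots s_n\cdots s_2(s_1s_0)$ that keep the bracket intact. The \emph{affine Stanley symmetric function} of $w\in\Waf$ is
\[
\tilde F_w=\sum\prod_i 2^{cc(v^i)-1}y_i^{\ell(v^i)},
\]
summed over all length-additive factorizations $w=v^1v^2\cdots$ with $v^i\in\Z$.
\end{definition}

For $0\le r\le 2n-1$, let $\rho_r$ be the product of the last $r$ letters of $s_0s_2\cdots s_n\cdots s_2s_0$. With $Q_r$ the one-row Schur $Q$-function, put
\[
\Gamma_{(n)}=\ZZ[Q_1,\dots,Q_{n-1},2Q_n,\dots,2Q_{2n-1}].
\]
Let $\Gamma^{(n)}$ be the dual Hopf algebra, realized by symmetric functions as in \S\ref{sec:sym}. The following is the main theorem.

\begin{theorem}\label{thm:main}
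There are mutually dual isomorphisms of Hopf algebras over $\ZZ$,
\[
\Phi:\Gamma_{(n)}\to H_*(\Gr_B),\qquad \Psi:H^*(\Gr_B)\to\Gamma^{(n)},
\]
with $\Phi(2^{\chi(r\ge n)}Q_r)=\xi_{\rho_r}$ for $1\le r\le 2n-1$ and $\Psi(\xi^w)=\tilde F_w$ for $w\in\Wgr$.
\end{theorem}

\begin{theorem}\label{thm:pos}
The $\tilde F_w$ with $w\in\Wgr$ are a basis of $\Gamma^{(n)}$ with nonnegative product and coproduct structure constants. Every $\tilde F_u$ with $u\in\Waf$ is a nonnegative combination of them.
\end{theorem}

\begin{theorem}\label{thm:pieriB}
For $w\in\Wgr$ and $1\le r\le 2n-1$,
\begin{equation}\label{eq:pieri}
\xi_{\rho_r}\xi_w=\sum_v2^{cc(v)-\chi(r<n)}\xi_{vw},
\end{equation}
where $v$ runs over the Pieri factors of length $r$ with $vw\in\Wgr$ and $\ell(vw)=r+\ell(w)$.
\end{theorem}

\subsection{Type $D$ main results}
Here $\Z$ is the order ideal generated by the images of
\[
\rho=s_0s_2\cdots s_{n-2}s_ns_{n-1}s_{n-2}\cdots s_2s_0
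\]
under the diagram automorphisms, together with the cyclic rotations of
\[
(s_0s_1)s_2\cdots s_{n-2}(s_{n-1}s_n)s_{n-2}\cdots s_2
\]
that keep both brackets intact. The element $\rho$ has one right factor $\rho_r$ of each length $r\le 2n-2$ other than $n-1$. It has two of length $n-1$, namely $\rho^{(1)}=s_ns_{n-2}\cdots s_2s_0$ and $\rho^{(2)}=s_{n-1}s_{n-2}\cdots s_2s_0$. In the nilCoxeter algebra (\S\ref{sec:nil}), define an iterated commutator
\begin{equation}\label{eq:eps}
\epsilon=\sum_v\epsilon_vA_v=\tfrac12\bigl[[\cdots[[A_n-A_{n-1},A_{n-2}],A_{n-3}],\dots,A_2],A_0-A_1\bigr].
\end{equation}

\begin{theorem}\label{thm:pieriD}
Formula \eqref{eq:pieri} holds in $H_*(\Gr_D)$ for $1\le r\le 2n-2$, $r\ne n-1$. For $r=n-1$, with the same range of summation,
\[
\xi_{\rho^{(1)}}\xi_w=\sum_v(2^{cc(v)-1}+\epsilon_v)\xi_{vw},\qquad
\xi_{\rho^{(2)}}\xi_w=\sum_v(2^{cc(v)-1}-\epsilon_v)\xi_{vw}.
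\]
\end{theorem}

Pon describes $\epsilon$ by a list of sign rules. We normalize it so that it represents $\frac12(\xi_{\rho^{(1)}}-\xi_{\rho^{(2)}})$, which makes its nonzero coefficients $\pm\frac12$. We work in type $B$ from now until \S\ref{sec:D}.

\section{Background}

\subsection{Symmetric functions}\label{sec:sym}
We recall the following from \cite[III.4 and III.8]{Mac}. The ring $\Gamma=\QQ[p_1,p_3,\dots]$ is a Hopf algebra with $\Delta Q_r=\sum_sQ_s\otimes Q_{r-s}$, and
\begin{equation}\label{eq:Q}
\sum_{r\ge0}Q_rz^r=\exp\Bigl(2\sum_{k\text{ odd}}p_kz^k/k\Bigr).
\end{equation}
Hence $\QQ\otimes\Gamma_{(n)}$ is the polynomial ring $\QQ[p_1,p_3,\dots,p_{2n-1}]$. The subring $\Gamma_{(n)}$ is closed under $\Delta$, because for $r<2n$ at most one of $s$ and $r-s$ is $\ge n$.

The pairing $[Q_\lambda,P_\mu]=\delta_{\lambda\mu}$ makes $\Gamma$ a self-dual Hopf algebra. Writing $q_\lambda=Q_{\lambda_1}Q_{\lambda_2}\cdots$, the number $[q_\lambda,f]$ is the coefficient of $m_\lambda$ in $f\in\Gamma$. So the annihilator of $\Gamma_{(n)}$ is $\Gamma\cap\mathcal I$, where $\mathcal I$ is the span of the $m_\lambda$ with $\lambda_1\ge2n$. The graded dual $\Gamma^{(n)}$ of $\Gamma_{(n)}$ is thus a lattice in $\Gamma/(\Gamma\cap\mathcal I)$, in which a homogeneous linear form $\psi$ is represented by
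\begin{equation}\label{eq:dual}
\sum_{\lambda_1<2n}\psi(q_\lambda)\,m_\lambda .
\end{equation}
As in \cite{Pon}, the functions $\tilde F_w$ are read modulo $\mathcal I$.

\subsection{The extended affine Weyl group}
Let $\mathbb R^n$ have basis $\e_1,\dots,\e_n$ and coordinates $x_1,\dots,x_n$. For $1\le i<n$, the reflection $s_i$ exchanges coordinates $i$ and $i+1$, and $s_n$ negates the last coordinate. Let $\tau$ replace the first coordinate $c$ by $1-c$. Then $s_0=\tau s_1\tau$ commutes with $s_1$, and $\tau$ commutes with $s_2,\dots,s_n$. The extended group is $\Wext=\Waf\sqcup\Waf\tau$. It has $\ell(w\tau)=\ell(w)$, and $v\tau\le w\tau$ if and only if $v\le w$. The stabilizer of the origin is $W$.

For $1\le k\le n$ put
\[
a_k=s_{k-1}\cdots s_1\tau s_1\cdots s_{k-1},\qquad b_k=s_k\cdots s_n\cdots s_k .
\]
These change only the $k$th coordinate, by $c\mapsto1-c$ and $c\mapsto-c$ respectively. So the translations by $\pm\e_k$ are
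\[
t_{\e_k}=a_kb_k,\qquad t_{-\e_k}=b_ka_k .
\]
These words are reduced, since $\ell(t_{\pm\e_k})=\sum_{\alpha>0}|\alpha(\e_k)|=2n-1$. Moving $\tau$ to the right end of each word shows that the $2n$ generators of $\Z$ are the elements $t_{\pm\e_k}\tau$.

Bott's formula (\cite{Bott56}; see \cite[\S8.9]{Hum}) reads, in type $B$,
\begin{equation}\label{eq:Bott}
\sum_{w\in\Wgr}q^{\ell(w)}=\prod_{i=1}^n\frac1{1-q^{2i-1}} .
\end{equation}

\section{The affine Grassmannian}

\subsection{The nilCoxeter and nilHecke algebras}\label{sec:nil}
References for this subsection are \cite{KK,Lam,LSS}. Let $S$ be the symmetric algebra of the finite weight lattice, so that $x_i\in S$, and let $\F$ be its fraction field. The group $\Wext$ acts on $\F$ through linear parts. Thus translations act trivially, while $a_k$ and $b_k$ act by $x_k\mapsto-x_k$. In the twisted group algebra $\F\rtimes\Wext$, put $A_i=\alpha_i^{-1}(1-s_i)$, where
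\[
\alpha_0=-x_1-x_2,\qquad \alpha_i=x_i-x_{i+1}\quad(1\le i<n),\qquad\alpha_n=x_n .
\]
The $A_i$ satisfy $A_i^2=0$ and the braid relations. Conjugation by $\tau$ exchanges $A_0$ with $A_1$ and fixes the other $A_i$. Reduced words define elements $A_w$, and we set $A_{w\tau}=A_w\tau$. The product $A_uA_v$ is $A_{uv}$ if the lengths add, and $0$ otherwise. The $A_w$ with $w\in\Wext$ are a left $\F$-basis of $\F\rtimes\Wext$.

The \emph{nilHecke algebra} and the \emph{nilCoxeter algebra} are the subrings
\[
\NH=\bigoplus_{w\in\Waf}SA_w,\qquad \NH_0=\bigoplus_{w\in\Waf}\ZZ A_w .
\]
Their extended versions are $\eNH=\NH\oplus\NH\tau$, which contains $\Wext$, and $\eNH_0=\NH_0\oplus\NH_0\tau$. A subscript $\QQ$ allows rational coefficients.

The $\F$-linear map $\Delta$ with $\Delta(w)=w\otimes w$ sends $\NH$ into $\NH\otimes_S\NH$, a tensor product of left $S$-modules. On $S$, $\eNH$ and $\NH\otimes_S\NH$, we write $\phi_0$ for the map that sets all $x_i$ to $0$ in the coefficients, with respect to the bases $1$, $A_w$ and $A_v\otimes A_w$.

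\subsection{The affine Fomin--Stanley subalgebra}
This is
\[
\B=\{X\in\NH_0\mid\phi_0(Xf)=\phi_0(f)X\text{ for all }f\in S\},
\]
with coproduct $\phi_0\circ\Delta$. The \emph{Grassmannian part} of $\sum c_wA_w$ is the sum of its terms with $w\in\Wgr$.

\begin{theorem}[\cite{Pet,Lam}; see {\cite[Theorem 4.6]{LSS}}]\label{thm:Pet}
In every Lie type there is an isomorphism of graded Hopf algebras $H_*(\Gr)\cong\B$. It sends $\xi_w$ to the unique element $\PP_w\in\B$ whose Grassmannian part is $A_w$.
\end{theorem}

In particular $\B$ is commutative. We identify it with $H_*(\Gr)$. For $X\in\B_\QQ$ and $w\in\Wgr$, the coefficient of $A_w$ in $X$ is then both the coefficient of $\PP_w$ in $X$ and the pairing $\langle X,\xi^w\rangle$.

\begin{lemma}\label{lem:phi}
Suppose that $\mu\in\eNH$ commutes with $S$. Then $\phi_0(\mu X)=\phi_0(\mu)\phi_0(X)$ for all $X\in\eNH$. If moreover $\mu\in\NH\tau$, then $\phi_0(\mu)\tau\in\B$. The same holds over $\QQ$.
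\end{lemma}
\begin{proof}
If $X=\sum c_vA_v$, then $\mu X=\sum c_v\mu A_v$, which gives the first claim. The kernel of $\phi_0$ is a right ideal, so for $f\in S$ we have
\[
\phi_0\bigl(\phi_0(\mu)\tau f\bigr)=\phi_0(\mu\tau f)=\phi_0\bigl(\tau(f)\,\mu\tau\bigr)=\phi_0(f)\,\phi_0(\mu)\tau .\qedhere
\]
\end{proof}

\section{Special orthogonal groups}

\subsection{Translations}
Let $\mathcal N=S\otimes_\ZZ\eNH_0$, a ring in which $S$ is \emph{central}. For $X=\sum c_vA_v\in\eNH$, let $\overline X$ be the element of $\mathcal N$ with the same expansion. If $w\in\Wext$, then $wX=\sum w(c_v)\,wA_v$. Hence
\begin{equation}\label{eq:bar}
\overline{wX}=\overline w\cdot{}^w\overline X,
\end{equation}
where the superscript means that $w$ acts on the coefficients.

Until the end of \S\ref{sec:weights} we compute in $\mathcal N$, with rational coefficients and a central variable $z$ adjoined. Put $R_i(p)=1+pA_i$, so that $\overline{s_i}=R_i(-\alpha_i)$. Expanding gives $R_i(p)R_i(-p)=1$ and the Yang--Baxter equation
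\begin{equation}\label{eq:YB}
R_{i+1}(q)R_i(p+q)R_{i+1}(p)=R_i(p)R_{i+1}(p+q)R_i(q)\qquad(1\le i\le n-2).
\end{equation}
Define polynomials $L_k=L_k(z)$ and $M_k=M_k(z)$, for $1\le k\le n$, by
\begin{align*}
L_1&=\tau,&L_{k+1}&=R_k(z-x_k)\,L_k\,R_k(z+x_k),\\
M_n&=R_n(z),&M_k&=R_k(z+x_{k+1})\,M_{k+1}\,R_k(z-x_{k+1}).
\end{align*}

\begin{lemma}\label{lem:transl}
We have $\overline{t_{\e_k}}=L_k(x_k)M_k(x_k)$ and $\overline{t_{-\e_k}}=M_k(-x_k)L_k(-x_k)$.
\end{lemma}
\begin{proof}
The coefficients of $L_k(z)$ involve only the $x_i$ with $i<k$, and those of $M_k(z)$ only the $x_i$ with $i>k$. We claim that $\overline{a_k}=L_k(x_k)$ and $\overline{b_k}=M_k(-x_k)$. This is clear for $a_1$ and $b_n$. By \eqref{eq:bar} and induction,
\begin{align*}
\overline{s_ka_ks_k}&=R_k(x_{k+1}-x_k)\,L_k(x_{k+1})\,R_k(x_{k+1}+x_k)=L_{k+1}(x_{k+1}),\\
\overline{s_kb_{k+1}s_k}&=R_k(x_{k+1}-x_k)\,M_{k+1}(-x_k)\,R_k(-x_k-x_{k+1})=M_k(-x_k),
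\end{align*}
which proves the claim. Now apply \eqref{eq:bar} to $a_kb_k$ and $b_ka_k$.
\end{proof}

\subsection{The interpolation formula}
Write $\Theta_j=A_{a_j}=A_{j-1}\cdots A_1\tau A_1\cdots A_{j-1}$. This element commutes with $A_i$ for $i>j$. Put
\[
\pi_j=\prod_{i<j}(z^2-x_i^2),\qquad \{X,Y\}_j=\frac{(z+x_j)XY+(z-x_j)YX}{2z},
\]
and define
\begin{equation}\label{eq:T}
T(z)=\sum_{j=1}^n\pi_j\,\{\Theta_j,M_j\}_j .
\end{equation}
Since $M_j(0)=1$, each numerator vanishes at $z=0$. So $T(z)$ is a polynomial, of degree at most $2n-1$.

\begin{proposition}\label{prop:interp}
For $1\le k\le n$ we have $T(\pm x_k)=\overline{t_{\pm\e_k}}$.
\end{proposition}
\begin{proof}
For $1\le j<k\le n$ define $N_{jk}$ by
\[
N_{j,j+1}=R_j(2z),\qquad N_{j,k+1}=R_k(z-x_k)\,N_{jk}\,R_k(z+x_k).
\]
Multiplying out gives
\[
R_k(z-x_k)\,\Theta_k\,R_k(z+x_k)=\{\Theta_k,R_k(2z)\}_k+(z^2-x_k^2)\,\Theta_{k+1}.
\]
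As $\Theta_j$ commutes with $A_k$ for $j<k$, induction on $k$ yields
\begin{equation}\label{eq:L}
L_k=\pi_k\Theta_k+\sum_{j<k}\pi_j\{\Theta_j,N_{jk}\}_j .
\end{equation}

Next we claim that for $j<k$,
\begin{equation}\label{eq:M}
M_j=N_{jk}M_k\ \text{ at }z=x_k,\qquad M_j=M_kN_{jk}\ \text{ at }z=-x_k .
\end{equation}
For $j=k-1$ this is the definition of $M_{k-1}$. For $j\le k-2$ we have
\[
N_{jk}=R_j(z+x_{j+1})\,N_{j+1,k}\,R_j(z-x_{j+1}).
\]
Indeed, this is \eqref{eq:YB} when $k=j+2$, and it persists for larger $k$ because $A_j$ commutes with $A_{j+2},A_{j+3},\dots$. Since $A_j$ also commutes with $M_k$, the products $N_{jk}M_k$ and $M_kN_{jk}$ obey the recursion in $j$ that defines $M_j$. This proves \eqref{eq:M}.

Now set $z=x_k$ and multiply \eqref{eq:L} on the right by $M_k$, which commutes with $\Theta_j$ for $j<k$. By \eqref{eq:M},
\[
L_kM_k=\pi_k\Theta_kM_k+\sum_{j<k}\pi_j\{\Theta_j,M_j\}_j .
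\]
At $z=x_k$ we have $\Theta_kM_k=\{\Theta_k,M_k\}_k$, and $\pi_j=0$ for $j>k$. So the right side is $T(x_k)$. For $z=-x_k$, multiply \eqref{eq:L} on the left by $M_k$ to get $M_kL_k=T(-x_k)$ in the same way. Lemma~\ref{lem:transl} finishes the proof.
\end{proof}

\subsection{Pieri factors and their weights}\label{sec:weights}
Put
\[
H(z)=\sum_{r=0}^{2n-1}H_rz^r=\sum_{w\in\Z}2^{cc(w)-1}z^{\ell(w)}A_w .
\]
Then $H_0=1$. Both $\Z$ and $cc$ are invariant under the exchange of $0$ and $1$, so $H(z)$ commutes with $\tau$.

\begin{proposition}\label{prop:weights}
The set $\Z\tau$ consists of the elements $a_ju$ and $ua_j$ with $1\le j\le n$ and $u\le b_j$. Moreover $\phi_0(T(z))=H(z)\tau$.
\end{proposition}
\begin{proof}
Let $E$ be the set of these elements $a_ju$ and $ua_j$. In each such product the lengths add, because $a_j\tau$ and $u$ involve disjoint sets of generators. Only the $A_g$ with $g\in E$ occur in \eqref{eq:T}. Clearly $E\subset\Z\tau$. Conversely, let $g\le t_{\pm\e_k}$. Setting $\pm x_k=1$ and the other $x_i$ to $0$ turns every factor $R_i$ in Lemma~\ref{lem:transl} into $1+A_i$. So $A_g$ occurs in $\overline{t_{\pm\e_k}}$, hence in $T(z)$, and $g\in E$.

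Setting all $x_i$ to $0$ in \eqref{eq:T} gives
\begin{equation}\label{eq:T0}
\phi_0(T(z))=\frac12\sum_{j=1}^n\sum_{u\le b_j}\nu_j(u)\,z^{2j-2+\ell(u)}\,(A_{a_ju}+A_{ua_j}),
\end{equation}
where $\nu_j(u)$ counts the subwords of $s_j\cdots s_n\cdots s_j$ that are reduced words for $u$. We will use the fact that an element $u\le b_j$ fixes $\e_j$ if and only if $j\notin\supp(u)$.

We first show that $\nu_j(u)=2^{d(u)}$, where
\[
d(u)=\#\{i<n\mid i\in\supp(u),\ i+1\notin\supp(u)\}.
\]
This is clear for $j=n$, and we use downward induction. The number $\nu_j(u)$ is the sum of $\nu_{j+1}(u')$ over the length-additive factorizations $u=s_j^eu's_j^f$ with $e,f\in\{0,1\}$ and $u'\le b_{j+1}$.
\begin{itemize}
\item If $j\notin\supp(u)$, the only factorization is $u=u'$.
\item If $j\in\supp(u)$ and $j+1\notin\supp(u)$, then $u'$ commutes with $s_j$. There are two factorizations, $s_ju'$ and $u's_j$, and $d(u)=d(u')+1$.
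\item If $j,j+1\in\supp(u)$, then $(e,f)\neq(0,0)$, and $u'$ fixes $\e_j$ but not $\e_{j+1}$. So $f=0$ exactly when $u\e_j=\e_{j+1}$, and $e=0$ exactly when $u^{-1}\e_j=\e_{j+1}$. The factorization is unique, and $d(u)=d(u')$.
\end{itemize}
This proves $\nu_j(u)=2^{d(u)}$.

Next we collect terms in \eqref{eq:T0}. If $g=a_ju$ or $g=ua_j$, then one of the points $g(0)$ and $g^{-1}(0)$ is $\e_j$, and the other is $\pm\e_i$ with $i\ge j$. So $g$ determines $j$. If $a_ju=u'a_j$ with $u,u'\le b_j$, then evaluation at $0$ gives $u'\e_j=\e_j$. Hence $j\notin\supp(u')$, so $u'$ commutes with $a_j$ and $u=u'$. Conversely $a_ju=ua_j$ whenever $j\notin\supp(u)$. The coefficient of $z^{\ell(g)}A_g$ in \eqref{eq:T0} is therefore
\[
2^{d(u)+\chi(j\notin\supp(u))-1}.
\]
Finally, $\supp(g\tau)=\{1,\dots,j-1\}\cup\supp(u)$. A component of the complement begins either at $j$, when $j\notin\supp(u)$, or just after one of the nodes counted by $d(u)$. So the exponent above is $cc(g\tau)-1$.
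\end{proof}

\subsection{Type $B$ Pieri elements}
We now return to the product of $\eNH$. Write $T(z)=\sum_r\overline{T_r}\,z^r$ with $T_r\in\NH_\QQ\tau$, and from here on let $T(z)$ denote $\sum_rT_rz^r$. Proposition~\ref{prop:interp} says that
\begin{equation}\label{eq:V}
\sum_{r=0}^{2n-1}(\pm x_k)^r\,T_r=t_{\pm\e_k}\qquad(1\le k\le n).
\end{equation}

\begin{proposition}\label{prop:hopf}
Each $H_r$ lies in $\B_\QQ$. Modulo $z^{2n}$,
\[
H(z)H(-z)\equiv1,\qquad \phi_0\Delta H(z)\equiv H(z)\otimes H(z).
\]
\end{proposition}
\begin{proof}
The $2n$ equations \eqref{eq:V} have an invertible Vandermonde matrix. So each $T_r$ is an $\F$-linear combination of translations, and commutes with $S$. By Lemma~\ref{lem:phi}, $H_r=\phi_0(T_r)\tau\in\B_\QQ$. By \eqref{eq:V}, the polynomials
\[
T(z)T(-z)-1\qquad\text{and}\qquad\Delta(T(z)\tau)-T(z)\tau\otimes T(z)\tau
\]
vanish at the $2n$ points $z=\pm x_k$. Their coordinates in the bases $A_v$ and $A_v\otimes A_w$ are therefore divisible by $\prod_k(z^2-x_k^2)$ in $S_\QQ[z]$. Apply $\phi_0$, using Lemma~\ref{lem:phi}, the $S$-linearity of $\Delta$, and $\tau H(z)=H(z)\tau$.
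\end{proof}

\begin{proposition}\label{prop:special}
The Grassmannian elements of $\Z$ are $\rho_0,\dots,\rho_{2n-1}$, and
\[
\PP_{\rho_r}=2^{\chi(r\ge n)}H_r .
\]
\end{proposition}
\begin{proof}
No braid move applies to the word $s_0s_2\cdots s_n\cdots s_2s_0$, so the $\rho_r$ are $2n$ distinct Grassmannian elements of $\Z$. By Proposition~\ref{prop:weights}, every element $w$ of $\Z=\tau(\Z\tau)$ sends the origin to one of the $2n$ points $\tau(\pm\e_k)$. Since $w(0)$ determines $wW$, there are no others. As $cc(\rho_r)=\chi(r<n)$, the Grassmannian part of $2^{\chi(r\ge n)}H_r$ is $A_{\rho_r}$. Now use Theorem~\ref{thm:Pet} and Proposition~\ref{prop:hopf}.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Type $B$}

\begin{lemma}\label{lem:gen}
The elements $\PP_{\rho_1},\dots,\PP_{\rho_{2n-1}}$ generate $\B$ as a ring.
\end{lemma}
\begin{proof}
Let $U$ be the intersection of $\eNH$ with the $\F$-span of the $t_{\pm\e_k}$. For $\mu\in U$ and $1\le i\le n$, put $\mu'=s_i\mu s_i\in U$. Since $\mu'$ commutes with $\F$,
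\[
A_i\mu=\alpha_i^{-1}(\mu-\mu')+\mu'A_i .
\]
The first term on the right equals $A_i\mu-\mu'A_i\in\eNH$, so it lies in $U$. Thus $A_iU\subset U+UA_i$, and likewise $A_iS\subset S+SA_i$.

Let $\mathcal C$ be the additive span of the products $f\mu_1\cdots\mu_lA_v$ with $f\in S$, $l\ge0$, $\mu_1,\dots,\mu_l\in U$ and $v\in W$. It is stable under left multiplication by $S$, $U$ and $A_1,\dots,A_n$. It is then stable under $W$, hence under $\tau=t_{\e_1}b_1$, and hence under $A_0=\tau A_1\tau$. As $1\in\mathcal C$, we get $\mathcal C=\eNH$. By Lemma~\ref{lem:phi}, the products $\phi_0(\mu_1)\cdots\phi_0(\mu_l)A_v$ span $\eNH_0$ over $\ZZ$.

Let $\B'$ be the subring generated by the $\PP_{\rho_r}$. It commutes with $\tau$. For $\mu\in U$, the element $\phi_0(\mu)\tau$ lies in $\B$ by Lemma~\ref{lem:phi}, and it involves only $A_w$ with $w\in\Z$ by Lemma~\ref{lem:transl}. By Proposition~\ref{prop:special}, it is an integer combination of the $\PP_{\rho_r}$. So $\phi_0(\mu_1)\cdots\phi_0(\mu_l)\in\B'\tau^l$. Projecting $\eNH_0=\NH_0\oplus\NH_0\tau$ onto its first summand gives
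\[
\NH_0=\sum_{v\in W}\B'A_v .
\]
Given $w\in\Wgr$, write $A_w=\sum_{v\in W}X_vA_v$ with $X_v\in\B'$. The terms with $v\ne1$ have no Grassmannian part. So $X_1$ has Grassmannian part $A_w$, and $\PP_w=X_1\in\B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:hopf}, $\log H(z)$ is an odd function of $z$ modulo $z^{2n}$. So we may define a graded homomorphism $\Phi:\QQ[p_1,p_3,\dots,p_{2n-1}]\to\B_\QQ$ by
\[
\log H(z)\equiv2\sum_{k\text{ odd},\ k<2n}\Phi(p_k)z^k/k\pmod{z^{2n}} .
\]
By \eqref{eq:Q}, $\Phi(Q_r)=H_r$ for $r<2n$. Proposition~\ref{prop:hopf} shows that $\Phi$ respects coproducts, and Proposition~\ref{prop:special} gives $\Phi(2^{\chi(r\ge n)}Q_r)=\xi_{\rho_r}$. By Lemma~\ref{lem:gen}, $\Phi$ maps $\Gamma_{(n)}$ onto $\B$. By \eqref{eq:Bott}, these two free abelian groups have the same rank in each degree, so $\Phi$ is injective. It is thus an isomorphism of connected graded bialgebras, and so of Hopf algebras.

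Let $\Psi$ be the transpose of $\Phi$, which is also a Hopf isomorphism. By definition, $\tilde F_u$ is the coefficient of $A_u$ in $H(y_1)H(y_2)\cdots$. Since the $H_r$ commute,
\begin{equation}\label{eq:kernel}
\sum_{u\in\Waf}\tilde F_u\,A_u=H(y_1)H(y_2)\cdots=\sum_{\lambda_1<2n}m_\lambda\,\Phi(q_\lambda).
\end{equation}
For $w\in\Wgr$, the coefficient of $A_w$ on the right is $\sum_{\lambda_1<2n}\langle\Phi(q_\lambda),\xi^w\rangle\,m_\lambda$. By \eqref{eq:dual}, this is $\Psi(\xi^w)$.
\end{proof}

\subsection{The Pieri rule and positivity}
Write $\PP_w=\sum_uj_w^uA_u$.

\begin{proof}[Proof of Theorem~\ref{thm:pieriB}]
The $A_u$ with $u\notin\Wgr$ span a left ideal of $\NH_0$. So for $w',w\in\Wgr$, the products $\PP_{w'}\PP_w$ and $\PP_{w'}A_w$ have the same Grassmannian part. This gives the rule of \cite[Theorem 6.3]{LS},
\begin{equation}\label{eq:j}
\xi_{w'}\xi_w=\sum_vj_{w'}^v\,\xi_{vw},
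\end{equation}
summed over the $v$ with $vw\in\Wgr$ and $\ell(vw)=\ell(v)+\ell(w)$. Take $w'=\rho_r$ and apply Proposition~\ref{prop:special}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
As in \cite{LSS,Pon}, we use two results valid in every type. The Schubert structure constants of $H^*(\Gr)$ are nonnegative \cite{Gra,Kum}, and so are the integers $j_w^u$ \cite{Pet,LS}. By \eqref{eq:j}, the structure constants of $H_*(\Gr)$ are then nonnegative, and the first assertion follows from Theorem~\ref{thm:main}. Expanding each $\Phi(q_\lambda)$ in \eqref{eq:kernel} in the basis $\PP_w$ gives $\tilde F_u=\sum_{w\in\Wgr}j_w^u\tilde F_w$, which proves the second.
\end{proof}

\subsection{Type $D$}\label{sec:D}
\begin{proof}[Proof of Theorem~\ref{thm:pieriD}]
Keep the group $\Wext$ and its elements $a_k$, $b_k$. The sign change $b_n$ is now called $\sigma$ and has length zero. The last simple reflection is $s_n=\sigma s_{n-1}\sigma$, with $\alpha_n=x_{n-1}+x_n$ and $A_n=\sigma A_{n-1}\sigma$. The algebra $\eNH$ is obtained from $\NH$ by adjoining $\tau$ and $\sigma$, and the generators of $\Z$ are the elements $t_{\pm\e_k}\tau\sigma$. Lemma~\ref{lem:phi} holds with $\tau\sigma$ in place of $\tau$.

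Start the recursion for $M_k$ from $M_n=\sigma$. The proofs of Lemma~\ref{lem:transl} and Proposition~\ref{prop:interp} use only that $M_n(-x_n)=\overline{b_n}$ and that $M_n$ commutes with $\tau,A_1,\dots,A_{n-2}$, so both remain true. Now $T(z)=\sum_{r=-1}^{2n-2}\overline{T_r}z^r$ has a pole. It still has $2n$ coefficients, so each $T_r$ again commutes with $S$.

The proof of Proposition~\ref{prop:weights} also applies, with $\tau\sigma$ in place of $\tau$. For $u\le b_j$, we let $\supp(u)$ contain an extra node $n$ that records the letter $\sigma$. This node is always present, so it does not affect the complement. Hence $H_r=\phi_0(T_r)\tau\sigma\in\B_\QQ$ for $r\ge0$, where $H(z)$ is defined by the same sum over $\Z$.

The count in Proposition~\ref{prop:special} shows that the Grassmannian elements of $\Z$ are the $2n$ right factors of $\rho$. They have $cc=1$ in lengths below $n-1$, and $cc=0$ otherwise. Therefore
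\[
\PP_{\rho_r}=2^{\chi(r\ge n)}H_r\quad(r\ne n-1),\qquad \PP_{\rho^{(1)}}+\PP_{\rho^{(2)}}=2H_{n-1}.
\]

The pole separates the two middle classes. Computing in $\mathcal N$, put $D_n=\sigma$ and $D_j=M_j(0)-M_{j+1}(0)$ for $j<n$. Since $\Theta_j$ commutes with $M_{j+1}$, and $A_j$ with $M_{j+2}$, we have
\[
\overline{T_{-1}}=\frac12\sum_j\pi_j(0)\,x_j\,[\Theta_j,D_j],\qquad
D_j=x_{j+1}[A_j,D_{j+1}]-x_{j+1}^2A_jD_{j+1}A_j .
\]
So $D_j$ is divisible by $x_{j+1}\cdots x_n$, and the $j$th summand is divisible by $x_1^2\cdots x_{j-1}^2x_j\cdots x_n$. Thus $\mu=(x_1\cdots x_n)^{-1}T_{-1}$ lies in $\eNH_\QQ$ and commutes with $S$. Only $j=1$ contributes to $\phi_0(\mu)$, and
\[
\phi_0(\mu)=\tfrac12[\tau,[A_1,[A_2,\dots,[A_{n-1},\sigma]\cdots]]]=\pm\epsilon\,\tau\sigma .
\]
The last equality uses $[A_{n-1},\sigma]=(A_{n-1}-A_n)\sigma$ and $\tau A_1\tau=A_0$. So $\epsilon$ lies in $\B_\QQ$ and involves only Pieri factors. By \eqref{eq:eps}, its Grassmannian part is $\frac12(A_{\rho^{(1)}}-A_{\rho^{(2)}})$. Hence $\PP_{\rho^{(1)}}=H_{n-1}+\epsilon$ and $\PP_{\rho^{(2)}}=H_{n-1}-\epsilon$, and \eqref{eq:j} completes the proof.
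\end{proof}

\section{Appendix}

In type $B_2$ we have $M_1=R_1(z+x_2)R_2(z)R_1(z-x_2)$ and
\[
T(z)=\{\tau,M_1\}_1+(z^2-x_1^2)\,\{A_1\tau A_1,R_2(z)\}_2 .
\]
Setting $x_1=x_2=0$ and multiplying by $\tau$ gives the following, where $A_{ij\cdots}$ stands for $A_iA_j\cdots$.
\[
\begin{array}{|c|c|c|}
\hline
r&H_r=\Phi(Q_r)&\xi_{\rho_r}\\ \hline
1&A_0+A_1+A_2&H_1\\
2&A_{01}+\frac12(A_{02}+A_{20}+A_{12}+A_{21})&2H_2\\
3&\frac12(A_{020}+A_{121}+A_{012}+A_{201})&2H_3\\ \hline
\end{array}
\]
The congruence $H(z)H(-z)\equiv1$ reads $H_1^2=2H_2$, which matches $Q_1^2=2Q_2$.

\begin{thebibliography}{99}
\bibitem{AJS} H.~H. Andersen, J.~C. Jantzen and W.~Soergel, \emph{Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque 220 (1994).
\bibitem{Bil} S.~Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. 96 (1999), 205--224.
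\bibitem{BH} S.~Billey and M.~Haiman, \emph{Schubert polynomials for the classical groups}, J. Amer. Math. Soc. 8 (1995), 443--482.
\bibitem{BM} S.~Billey and S.~Mitchell, \emph{Affine partitions and affine Grassmannians}, Electron. J. Combin. 16 (2009), no.~2.
\bibitem{Bott56} R.~Bott, \emph{An application of the Morse theory to the topology of Lie-groups}, Bull. Soc. Math. France 84 (1956), 251--281.
\bibitem{Bott58} R.~Bott, \emph{The space of loops on a Lie group}, Michigan Math. J. 5 (1958), 35--61.
\bibitem{BIS} K.~Brahma, T.~Ikeda and M.~Shimozono, \emph{Equivariant $K$-homology of affine Grassmannians of orthogonal groups}, arXiv:2611.34174.
\bibitem{FK} S.~Fomin and A.~N. Kirillov, \emph{Combinatorial $B_n$-analogues of Schubert polynomials}, Trans. Amer. Math. Soc. 348 (1996), 3591--3620.
\bibitem{FS} S.~Fomin and R.~Stanley, \emph{Schubert polynomials and the nilCoxeter algebra}, Adv. Math. 103 (1994), 196--207.
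\bibitem{GK} V.~Gorbounov and C.~Korff, \emph{Equivariant quantum cohomology and Yang--Baxter algebras}, arXiv:1402.2907.
\bibitem{Gra} W.~Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. 109 (2001), 599--614.
\bibitem{HL} X.~He and T.~Lam, \emph{Projected Richardson varieties and affine Schubert varieties}, Ann. Inst. Fourier 65 (2015), 2385--2412.
\bibitem{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.
\bibitem{IIS} T.~Ikeda, S.~Iwao and M.~Shimozono, \emph{Equivariant homology of the symplectic affine Grassmannian and dual affine Schur $P$-functions}, arXiv:2511.20966.
\bibitem{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986), 187--237.
\bibitem{Kum} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.
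\bibitem{Lam} T.~Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. 21 (2008), 259--281.
\bibitem{LSS} T.~Lam, A.~Schilling and M.~Shimozono, \emph{Schubert polynomials for the affine Grassmannian of the symplectic group}, Math. Z. 264 (2010), 765--811.
\bibitem{LS} T.~Lam and M.~Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010), 49--90.
\bibitem{TKL} T.~K. Lam, \emph{$B$ and $D$ analogues of stable Schubert polynomials and related insertion algorithms}, Ph.D. thesis, MIT, 1995.
\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Pet} D.~Peterson, \emph{Quantum cohomology of $G/P$}, lecture notes, MIT, 1997.
\bibitem{Pon10} S.~Pon, Ph.D. thesis, University of California, Davis, 2010.
\bibitem{Pon} S.~Pon, \emph{Affine Stanley symmetric functions for classical types}, J. Algebraic Combin. 36 (2012), 595--622; arXiv:1111.3312.
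\bibitem{Skl} E.~K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988), 2375--2389.
\bibitem{Sta} R.~Stanley, \emph{On the number of reduced decompositions of elements of Coxeter groups}, European J. Combin. 5 (1984), 359--372.
\end{thebibliography}

\end{document}
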